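# A short proof of the Chen–Lin degree formula for the Nirenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin predicted the Leray–Schauder degree of the prescribed scalar curvature equation on $S^n$ when the critical points of the curvature have different flatness orders. Chtioui obtained their formula for orders below $n$ by constructing a pseudogradient at infinity. We give a short direct proof. One vector identity, applied to the smallest relevant bubble, locates all subcritical blow-ups. The same identity gives their indices, and the Lefschetz–Hopf theorem gives the total index.

## 1. Introduction

Let $n\ge3$, $m=\frac{n-2}2$, $p=\frac{n+2}{n-2}$ and $L=-\frac{4(n-1)}{n-2}\Delta+n(n-1)$. Consider
$$Lw=Kw^p,\qquad w>0\quad\text{on }S^n. \tag{1}$$
We assume the following flatness condition, which is implied by condition $(f)_\beta$ of [7].

**(K)** The function $K\in C^1(S^n)$ is positive. At each critical point $y$, in some geodesic normal coordinates,
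$$\nabla K(x)=\nabla Q(x)+o(|x|^{\beta-1}),\qquad Q(x)=\sum_{k=1}^n b_k|x_k|^\beta,$$
where $\beta=\beta(y)\in(1,n)$, every $b_k=b_k(y)$ is nonzero, and $\sum_kb_k\ne0$.

The critical set $\Gamma$ is then finite. Put $\Gamma^-=\{y\in\Gamma:\sum_k b_k(y)<0\}$ and $\iota(y)=\#\{k:b_k(y)<0\}$. The other hypotheses are:

**(A1)** $\beta(y)>m$ for all $y\in\Gamma$.

**(A2)** $\frac m{\beta(y)}+\frac m{\beta(y')}\ne1$ for all distinct $y,y'\in\Gamma^-$.

Call $A\subset\Gamma^-$ *admissible* if $\frac m{\beta(y)}+\frac m{\beta(y')}>1$ for all distinct $y,y'\in A$. The empty set and singletons are admissible. Fix $\gamma\in(0,1)$ and let
$$O_R=\{w\in C^{2,\gamma}(S^n):\ 1/R<w<R,\ \|w\|_{C^{2,\gamma}}<R\}.$$

**Theorem.** *Assume* (K), (A1) *and* (A2), *and let $R$ be such that all solutions of* (1) *lie in $O_R$. Then*
$$d:=\deg\big(w-L^{-1}(Kw^p),O_R,0\big)=-\sum_{A\text{ admissible}}\ \prod_{y\in A}(-1)^{n+1+\iota(y)}. \tag{2}$$

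This is Theorem 1.1 of [7]. The existence of $R$ is the a priori estimate of Chen and Lin [6, Theorem 1.1]. As in [7], it is part of the statement, since it is what makes $d$ well defined. We use no a priori estimate for any perturbed equation.

### Previous results

Index counts for (1) on $S^3$ are due to Bahri–Coron [4] and Schoen–Zhang [14]. Li [10] proved (2) when all orders lie in $(n-2,n)$, and also treated the order $n-2$. Chen and Lin [6] announced the general formula.

The only proof of the Theorem that I know is Chtioui's [7]. It builds a pseudogradient through a long hierarchy of regions, cases and subcases. It imports the gradient expansions and remainder estimates from other papers, and it passes from critical points at infinity to the degree by reference to [10].

For smooth Morse functions, finite-energy subcritical blow-up was described by Malchiodi–Mayer [12] and, with a nonzero weak limit, by Ahmedou–Ben Ayed–El Mehdi [1].

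### What is new

The contribution is the proof. As in [10, 14], we lower the exponent and count the solutions that concentrate. There are three simplifications.

1. One extremal argument (Section 5) excludes towers, clusters, wrong concentration points and nonzero weak limits together. It replaces the pseudogradient construction.
2. The index of the concentrating solutions is read from signs on the faces of a box (Section 6). We need no Morse lemma at infinity, no reduced functional and no nondegeneracy of solutions.
3. The total index is computed at bounded energy by iterating a normalized map (Section 2). This links the count directly to the degree, with no flow and no pointwise blow-up analysis.

All the bubble estimates are proved here. The orthogonal decomposition, its coercivity and the ordering of bubbles by scale go back to Bahri [3]. The correction of a degenerate weak limit follows Mayer [13]; see also [1]. Lemma 1 is a discrete-time variant of Amann's argument for gradient maps [2].

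### Notation and standard tools

Let $H=H^1(S^n)$, with $\langle u,v\rangle=\int uLv$ and norm $\|\cdot\|$. Lebesgue norms are written $\|\cdot\|_r$. For small $\tau>0$ put
$$q=p-\tau,\qquad f(u)=Ku_+^q,\qquad T=T_\tau=L^{-1}f,\qquad F=\mathrm{id}-T.$$
The map $T$ is compact on bounded subsets of $H$, and its nonzero fixed points are positive.

Besides elliptic regularity, we use three classical results.

- The fixed point index for compact maps of absolute neighbourhood retracts (ANRs), with its additivity, homotopy, product and commutativity properties. The index of a compact self-map is its generalized Lefschetz number [9].
- The classification of the positive solutions of $LU=U^p$ [5], stated in Section 3.
- The profile decomposition of bounded sequences in $H$ [8, 15], stated in Section 5.

Asymptotic statements refer to sequences. We suppress the sequence index and pass to subsequences freely.

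## 2. The total index

**Lemma 1.** *Let $\tau$ be small and $\rho$ large, both in terms of $n$ and $K$ only. If $T$ has no fixed point with $\rho\le\|u\|\le2^n\rho$, then its fixed points with $0<\|u\|<\rho$ have total index $-1$.*

*Proof.* Put $J(u)=\int Ku_+^{q+1}$ and $G\omega=T\omega/\|T\omega\|$. For $c>0$, the set $\Sigma_c=\{\|\omega\|=1,\ J(\omega)>c\}$ is an ANR. Since $\|T\omega\|\ge\langle T\omega,\omega\rangle=J(\omega)$, the set $G(\Sigma_c)$ is relatively compact in $H$. Convexity of $J$ gives
$$J(G\omega)-J(\omega)\ge(q+1)\langle T\omega,G\omega-\omega\rangle\ge J(\omega)\|G\omega-\omega\|^2.$$
Nonzero fixed points $u$ of $T$ correspond bijectively to fixed points $\omega=u/\|u\|$ of $G$, and $J(\omega)=\|u\|^{1-q}$.

Take $c=\rho^{1-q}$ and $c'=(2^n\rho)^{1-q}$. For small $\tau$ we have $c'\le2^{-q-1}c$. By the hypothesis and compactness, $G$ increases $J$ by at least a fixed amount on $\{c'\le J\le c+\delta\}$, for some $\delta>0$. Hence $G$ maps $\Sigma_c$ into a compact subset of itself, and $G^k(\Sigma_{c'})\subset\Sigma_c$ for some $k$.

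For large $\rho$, the positive constant $\omega_0$ of norm one lies in $\Sigma_c$. Let $\omega\in\Sigma_c$. Each point of the segment from $G\omega\ge0$ to $\omega_0$ has norm at most one and dominates half of an endpoint. Its normalization therefore lies in $\Sigma_{c'}$. Applying $G^k$ shows that $G^{k+1}:\Sigma_c\to\Sigma_c$ is null-homotopic. Thus $G$ is nilpotent on reduced homology, and its index on $\Sigma_c$ is $1$.

In polar coordinates $u=e^t\omega$, the map $T$ is
$$(t,\omega)\mapsto(qt+\log\|T\omega\|,\ G\omega).$$
Deform the bounded term $\log\|T\omega\|$ to zero. Since $t\mapsto qt$ has index $-1$, the product property finishes the proof. ∎

## 3. Bubbles

Write points of the open unit ball of $\mathbb R^{n+1}$ as $z=(1-\mu)a$, with $a\in S^n$ and $0<\mu\le1$. Define
$$U_z(x)=U_0\Big(\frac{1-|z|^2}{|x-z|^2}\Big)^m,\qquad \varphi_z(x)=\frac{1-|z|^2}{|x-z|^2}(x-z)-z,$$
where $U_0^{p-1}=n(n-1)$. The $U_z$ are exactly the nonzero nonnegative solutions of $LU=U^p$ in $H$ [5]. Note that $|x-z|\asymp\mu+|x-a|$.

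The map $\varphi_z$ is a conformal diffeomorphism of $S^n$, and $P_z\psi=(U_z/U_0)\,\psi\circ\varphi_z$ is an isometry of $H$ and of $L^{p+1}$. Differentiating in $z$ gives
$$(1-|z|^2)\nabla_zU_z=2m\,U_z\varphi_z,\qquad L(U_z\varphi_z)=pU_z^p\varphi_z,\qquad\int U_z^{p+1}\varphi_z=0. \tag{3}$$

The conformal group permutes the bubbles, acting on $z$ by hyperbolic isometries. So $\varepsilon(z,z')=\langle U_z,U_{z'}\rangle=\int U_z^pU_{z'}$ depends only on the hyperbolic distance between $z$ and $z'$. Fix $s=1+\frac1{n+2}$. As that distance tends to infinity,
$$\varepsilon(z,z')\sim c_1\Big(\frac{(1-|z|^2)(1-|z'|^2)}{4|z-z'|^2}\Big)^m,\qquad \int U_z^sU_{z'}^{p+1-s}\lesssim\varepsilon(z,z')^s, \tag{4}$$
where $c_1=4^mU_0^{p+1}\int|x-a|^{-2m}dx$. Indeed, by invariance we may take $z'=0$. Both claims then follow from $U_z\lesssim\mu^m|x-a|^{-2m}$, $2ms<n$ and dominated convergence.

If $\varepsilon(z,z')\to0$, then $\langle P_z\psi,P_{z'}\psi'\rangle\to0$ for all fixed $\psi,\psi'\in H$. For smooth functions this product is $O(\varepsilon(z,z'))$, and the general case follows by density. We call this *asymptotic orthogonality*.

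The next lemma says that a larger or distant bubble pulls $z$ towards the centre of the ball.

**Lemma 2.** *Let $z\to y\in S^n$ and $\varepsilon=\varepsilon(z,z')\to0$. If $\mu\le\mu'$, or if $z'$ stays away from $y$, then*
$$\int U_{z'}^pU_z\,|\varphi_z+y|=o(\varepsilon).$$

*Proof.* Fix $\Lambda>1$. Outside the cap $\mathcal C=\{|x-a|<\Lambda\mu\}$ we have $|\varphi_z+y|\le4/\Lambda+o(1)$. On $\mathcal C$, each of $U_z$ and $U_{z'}$ is comparable to its own minimum, and $\int_{\mathcal C}U_z^{p+1}\asymp1$. Hence
$$\sup_{\mathcal C}\frac{U_{z'}}{U_z}\le C_\Lambda\int U_z^pU_{z'}\to0.$$
Since $p>1$, it follows that $\int_{\mathcal C}U_{z'}^pU_z=o(\int U_z^pU_{z'})=o(\varepsilon)$. Now let $\Lambda\to\infty$. ∎

Next we compute the effect of $K$ and $\tau$ on one bubble. Let $\tau\to0$ and $z\to y\in S^n$, with $\mu^\tau$ bounded away from zero. Set $\beta=\beta(y)$ if $y\in\Gamma$, and $\beta=1$ otherwise. Put
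$$\sigma=\mu(\mu+|a-y|)^{\beta-1},\qquad\alpha(z)=\big(U_z(a)^\tau/K(a)\big)^{1/(q-1)}\asymp1.$$
Since $|\nabla K(x)|\lesssim|x-y|^{\beta-1}$, we have
$$|K(x)-K(a)|\lesssim\sigma\,(1+|x-a|/\mu)^\beta. \tag{5}$$
Call an amplitude $\alpha$ *fitted* to $z$ if $\alpha=\alpha(z)(1+O(\sigma+\tau))$. By (5), $\alpha(z')$ is fitted to $z$ whenever $z'$ stays at bounded hyperbolic distance from $z$.

**Lemma 3.** *For fitted $\alpha$, define $h$ by $f(\alpha U_z)=(1+h)\alpha U_z^p$. Then $h$ is uniformly bounded and*
$$\int|h|U_z^{p+1}\lesssim\sigma+\tau,\qquad\int h\,\varphi_zU_z^{p+1}=\sigma g-c_0\tau y+o(\sigma+\tau).$$
*Here $c_0=c_0(n)>0$, and $g\in\mathbb R^{n+1}$ has the following properties.*

(a) *$g\neq0$. If $g$ is a positive multiple of $y$, then $y\in\Gamma^-$ and $|a-y|=o(\mu)$.*

(b) *Suppose $y\in\Gamma$ and $a/\mu\to\eta$ in the coordinates of* (K), *with axes $e_k\in T_yS^n$. Then $g=g_y(\eta)$, where $g_y$ is bounded and continuous. The component $g_y(\eta)\cdot e_k$ has the sign of $b_k\eta_k$, and $g_y(0)$ is a positive multiple of $-(\sum_kb_k)\,y$.*

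*Proof.* In normal coordinates at $y$, write $x=a+\mu\xi$. The measure $U_z^{p+1}dx$ is bounded by $C(1+|\xi|)^{-2n}d\xi$. Pointwise in $\xi$,
$$U_z^{p+1}dx\to d\nu=\frac{2^nU_0^{p+1}\,d\xi}{(1+|\xi|^2)^n},\qquad\varphi_z\to\Phi=\frac{2\xi+(1-|\xi|^2)y}{1+|\xi|^2}.$$
By (K), $(K(x)-K(a))/\sigma$ tends to a function $K_\infty(\xi)$. If $y\notin\Gamma$ or $|a-y|/\mu\to\infty$, then $K_\infty$ is linear and nonzero. Otherwise we are in case (b), and
$$K_\infty(\xi)=(1+|\eta|)^{1-\beta}\big(Q(\eta+\xi)-Q(\eta)\big).$$

Now
$$1+h=\Big(\frac\alpha{\alpha(z)}\Big)^{q-1}\cdot\frac{K(x)}{K(a)}\cdot\Big(\frac{|x-z|}\mu\Big)^{2m\tau}$$
is a product of three bounded factors. The last one is $1+O(\tau\log(2+|\xi|))$. With (5), this gives $|h|\lesssim(\sigma+\tau)(1+|\xi|)^\beta$ and, for each fixed $\xi$,
$$h-h(a)=\sigma K_\infty/K(y)+m\tau\log(1+|\xi|^2)+o(\sigma+\tau).$$
Since $\beta<n$, dominated convergence and (3) give both estimates, with
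$$g=\frac1{K(y)}\int K_\infty\Phi\,d\nu,\qquad c_0=-m\int\log(1+|\xi|^2)\,\Phi\cdot y\,d\nu.$$

The function $\Phi\cdot y$ has mean zero and the sign of $1-|\xi|$. Its integral against a strictly increasing function of $|\xi|$ is therefore negative. This gives $c_0>0$. By symmetry it also gives the assertion about $g_y(0)$.

If $K_\infty$ is linear, then $g$ is a nonzero tangent vector at $y$. In case (b), $g\cdot e_k$ is a positive multiple of
$$b_k\int|\eta_k+\xi_k|^\beta\,\xi_k\,(1+|\xi|^2)^{-n-1}d\xi.$$
Pairing $\xi_k$ with $-\xi_k$ shows that this has the sign of $b_k\eta_k$. Boundedness and continuity of $g_y$ follow from $|K_\infty|\lesssim(1+|\xi|)^\beta$. This proves (b), and (a) follows. ∎

## 4. The balance identity

A *configuration* is a sequence of sums $W=\sum W_i$, with $\tau\to0$, of the following kind. For $1\le i\le N$, where $N\ge1$, the term $W_i=\alpha_iU_i$ is as in Lemma 3, with $U_i=U_{z_i}$ and $z_i\to y_i$. We require $\varepsilon_{ij}=\varepsilon(z_i,z_j)\to0$ for $i\ne j$. The points $y_i$ need not be distinct or critical.

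The sum may also contain a *background* $W_0$, which converges uniformly and in $H$ to a solution $w$ of (1). In that case put $z_0=0$, so that $W_0\asymp U_0$ and $\varepsilon_{0i}\asymp\int U_i\asymp\mu_i^m$. Let $E$ be the space of spherical harmonics up to a degree so large that
$$p\int Kw^{p-1}\psi^2\le\tfrac12\|\psi\|^2\qquad(\psi\perp E). \tag{6}$$
We require that $\chi=LW_0-f(W_0)$ lie in $E$ and tend to zero. Without a background, put $w=0$, $E=\{0\}$ and $\chi=0$, and omit the index $0$. In both cases $\pi$ is the orthogonal projection onto $E$.

Set
$$\Theta=\tau+\sum_{i\ge1}\sigma_i+\sum_{i<j}\varepsilon_{ij},\qquad Z_i=U_i\varphi_{z_i}\quad(i\ge1).$$
Let $V$ be the span of the components of all the $Z_i$. Let $\Pi$ be the orthogonal projection onto $V'=V+\operatorname{span}(U_1,\dots,U_N)$. For $v\perp V$, define the reflection $\hat v=v-2\Pi v$, which is again orthogonal to $V$.

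**Proposition 4.** *Let $u=W+v$, where $v\perp V$, $\|v\|\to0$, $\|\pi v\|=O(\Theta)$ and $\langle F(u),\hat v\rangle\le0$. Then $\|v\|^2=o(\Theta)$, and for each $i\ge1$,*
$$-\langle F(u),Z_i\rangle=\alpha_i(\sigma_ig_i-c_0\tau y_i)+\sum_{j\ne i}\langle W_j,Z_i\rangle+o(\Theta). \tag{7}$$

*Proof.* **Step 1: error terms.** Put $I=f(W)-\sum f(W_j)$, so that
$$-LF(W)=I+\sum_{j\ge1}\alpha_jh_jU_j^p-\chi. \tag{8}$$
Let $S=W-\max_jW_j$ and $D=W^{p-1}S+\sum_{j\ge1}(|h_j|+\tau)U_j^p$. Note that $W^{-\tau}$ is bounded and that $f'(W_i)=q(1+h_i)U_i^{p-1}$. For $i\ge1$,
$$|I|+|f'(W)-pU_i^{p-1}|\,U_i\lesssim D,\qquad|I-f'(W_i)(W-W_i)|\,U_i\lesssim W^{p+1-s}S^s. \tag{9}$$
Where $W_i$ is the largest summand, these follow from Taylor's formula and $s\le\min(2,q)$. Elsewhere they follow from $W_i\le S$ and $|I|\lesssim W^{q-1}S$.

By (4), Lemma 3 and $s\le\frac{p+1}p$,
$$\int W^{p+1-s}S^s\lesssim\Theta^s,\qquad\|D\|_{(p+1)/p}\lesssim\Theta^{p/(p+1)}=o(\Theta^{1/2}). \tag{10}$$
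Hölder's inequality for the measure $U_j^{p+1}dx$ also gives
$$\int(|h_j|+\tau)U_j^pU_l\lesssim\Theta^{1-1/s}\varepsilon_{jl}=o(\Theta)\qquad(j\ge1,\ l\ne j). \tag{11}$$

Finally, write
$$\langle F(u),\psi\rangle=\langle F(W),\psi\rangle+B(v,\psi)-\int r\psi,\qquad B(v,\psi)=\langle v,\psi\rangle-\int f'(W)v\psi, \tag{12}$$
where $r=f(W+v)-f(W)-f'(W)v$. Treating $|v|\le W/2$ and $|v|>W/2$ separately, we get
$$|r|\lesssim W^{q-s}|v|^s+|v|^q,\qquad |r|W\lesssim W^{q-1}v^2+|v|^{q+1}.$$
Hence $\|r\|_{(p+1)/p}=o(\|v\|)$ and $\int|r|W\lesssim\|v\|^2$.

**Step 2: coercivity.** We claim that $B(\psi,\psi)\ge c\|\psi\|^2-o(1)$, with $c>0$, for bounded sequences $\psi\perp V'$ with $\pi\psi\to0$.

Comparing $W$ with its largest summand gives
$$f'(W)\le pKw^{p-1}+p\sum_{i\ge1}U_i^{p-1}+CD/W+o(1).$$
Since $D\lesssim W^p$, we have $\int(D/W)^{n/2}\lesssim\int D^{(p+1)/p}\to0$. Let $\psi_j$ be the weak limit of $P_{z_j}^{-1}\psi$. By Rellich's theorem,
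$$\int f'(W)\psi^2\le p\int Kw^{p-1}\psi_0^2+pU_0^{p-1}\sum_{i\ge1}\int\psi_i^2+o(1).$$
Here $\psi_0\perp E$. For $i\ge1$, $\psi_i$ is orthogonal to the harmonics of degree $0$ and $1$, and $pU_0^{p-1}$ is the eigenvalue of $L$ in degree $1$. So the right side is at most $(1-c)\sum\|\psi_j\|^2+o(1)$. Asymptotic orthogonality and Bessel's inequality give $\sum\|\psi_j\|^2\le\|\psi\|^2+o(1)$. This proves the claim.

**Step 3: the size of $v$.** Suppose that $\|v\|^2\gtrsim\Theta$ along a subsequence. Put $v'=\Pi v$ and $v''=v-v'$.

The functions spanning $V'$ are asymptotically orthogonal and have constant norms, and $|Z_i|=U_i$. Since $v'\perp V$, it follows that $v'=\sum k_iU_i+o(\|v\|)$ with $k_i=O(\|v\|)$, and that $\|\pi v'\|=O(\Theta)$. By (9) and (10),
$$B(v',v')=(1-p)\|v'\|^2+o(\|v\|^2).$$
Step 2 applies to $v''/\|v\|$. Therefore
$$B(v,\hat v)=B(v'',v'')-B(v',v')\gtrsim\|v\|^2.$$
On the other hand, (8), (10) and $\|\pi\hat v\|=O(\Theta)$ give
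$$\langle F(W),\hat v\rangle=o(\Theta^{1/2})\|v\|+o(\Theta)=o(\|v\|^2).$$
Now (12) gives $\langle F(u),\hat v\rangle>0$, a contradiction. So $\|v\|^2=o(\Theta)$.

**Step 4: testing with $Z_i$.** By (3), (9) and (10),
$$B(v,Z_i)=\int(pU_i^{p-1}-f'(W))vZ_i=o(\Theta).$$
Also $\int rZ_i=o(\Theta)$. It remains to integrate (8) against $Z_i$. By (9)–(11),
$$\int IZ_i=p\int U_i^{p-1}(W-W_i)Z_i+o(\Theta)=\sum_{j\ne i}\langle W_j,Z_i\rangle+o(\Theta).$$
Lemma 3 evaluates the term containing $h_i$. The terms containing $h_j$ with $j\neq i$ are $o(\Theta)$ by (11). Finally, $\int\chi Z_i=o(\Theta)$ because $\chi\to0$ uniformly. ∎

## 5. Where solutions blow up

**Proposition 5.** *Let $\tau\to0$, and let $u$ be nonzero fixed points of $T_\tau$, bounded in $H$. Along a subsequence, one of the following holds.*

(i) *$u$ converges in $C^{2,\gamma}$ to a solution of* (1).

(ii) *$u=W+v$, where $W$ is a configuration without background. The points $y_i$ are distinct and form an admissible set, and*
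$$\mu_i^{\beta_i}/\tau\to c_0/|g_{y_i}(0)|,\qquad|a_i-y_i|=o(\mu_i),\qquad\|v\|^2=o(\tau).$$

*Proof.* **Step 1: decomposition.** Transferred to $S^n$ by stereographic projection, the profile decomposition [8, 15] says the following about any bounded sequence $u$ in $H$. Along a subsequence, there are at most countably many sequences $z_0=0,z_1,z_2,\dots$, with $\varepsilon(z_i,z_j)\to0$ for $i\ne j$, such that
$$P_{z_j}^{-1}u\rightharpoonup\psi_j,\qquad\sum\|\psi_j\|^2<\infty,\qquad\lim_{N\to\infty}\limsup\Big\|u-\sum_{j\le N}P_{z_j}\psi_j\Big\|_{p+1}=0.$$

In our case $w=\psi_0$ is zero or solves (1). For $j\ge1$, let $z_j\to y_j$. Pass to the limit in the equation for $P_{z_j}^{-1}u$ away from the point $-y_j$, which has zero capacity. This gives
$$L\psi_j=\kappa_j\psi_j^p,\qquad\kappa_j=K(y_j)\lim\mu_j^{m\tau}\le\max K.$$
If $\psi_j\neq0$, then $\kappa_j>0$ and $\psi_j$ is $\kappa_j^{-1/(p-1)}$ times a bubble. So there are only finitely many such profiles, say $N$, and for each of them $\mu_j^\tau$ is bounded away from zero.

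After moving each $z_i$ by a bounded hyperbolic distance, we obtain
$$u=w+\sum_{i=1}^N\alpha_iU_{z_i}+v,\qquad\alpha_i=\alpha(z_i),\qquad\|v\|_{p+1}\to0.$$
Since $Lv$ is bounded in $L^{(p+1)/p}$, also $\|v\|^2=\int vLv\to0$.

If $N=0$, then $w\ne0$, because $\|u\|^2\lesssim\|u\|^{q+1}$. Strong convergence in $H$ gives uniform bounds by the Brezis–Kato iteration, and Schauder estimates give (i). Assume from now on that $N\ge1$.

If $w\ne0$, we replace it by a background. By (6), the derivative of $\psi\mapsto\psi-(1-\pi)T_0\psi$ at $w$ is injective on $C^0(S^n)$. It is a compact perturbation of the identity, hence invertible. The implicit function theorem gives $W_0\to w$ in $C^0$, and so in $H$, with
$$W_0-(1-\pi)T_\tau W_0=\pi u.$$
Then $W_0$ is a background and $\pi W_0=\pi u$.

Keeping the $\alpha_i$ and $W_0$ fixed, minimize $\|u-W\|$ as each $z_i$ ranges over the closed hyperbolic unit ball about its present position. The minimum tends to zero, so by asymptotic orthogonality the minimizer is interior. Thus $v=u-W$ is orthogonal to $V$. The amplitudes are still fitted, and $\pi v=-\pi\sum\alpha_iU_i=O(\Theta)$. Proposition 4 applies, and the left side of (7) is zero.

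**Step 2: the smallest active bubble.** Call $i\ge1$ *active* if
$$\tau+\sigma_i+\sum_{j\ne i}\varepsilon_{ij}\asymp\Theta.$$
We may assume that this quantity is $o(\Theta)$ for all other $i\ge1$. At least one bubble is active. Let $y$ be the limit point of an active bubble. Among the active bubbles tending to $y$, choose $i$ with $\mu_i$ smallest.

An inactive bubble $j$ contributes $o(\Theta)$ to (7). Lemma 2 applies to every other $j\ne i$, including the background. Since $LW_j\asymp U_j^p$, identity (7) becomes
$$\alpha_i\sigma_ig_i=\Big(c_0\alpha_i\tau+\sum_{j\ne i}\langle W_j,U_i\rangle\Big)y+o(\Theta),\qquad\langle W_j,U_i\rangle\asymp\varepsilon_{ij}. \tag{13}$$
All terms in the bracket are positive. As $i$ is active and $g_i\ne0$, this forces $\sigma_i\asymp\Theta$, and $g_i$ is a positive multiple of $y$. By Lemma 3(a),
$$y\in\Gamma^-,\qquad|a_i-y|=o(\mu_i),\qquad\mu_i^{\beta_i}\sim\sigma_i\asymp\Theta.$$
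This has three consequences.

- *No other active bubble $j$ tends to $y$.* Otherwise $\mu_j\ge\mu_i$ and $\sigma_j\le\Theta\lesssim\mu_i^{\beta_i}$. Since $\beta_i>1$, this gives $\mu_j+|a_j-y|\lesssim\mu_i$, which contradicts $\varepsilon_{ij}\to0$.
- *There is no background.* Otherwise $\Theta\ge\varepsilon_{0i}\asymp\Theta^{m/\beta_i}$, which contradicts (A1).
- *The limit points of the active bubbles form an admissible set.* For two active bubbles, (4) gives $\Theta\ge\varepsilon_{ij}\asymp\Theta^{m/\beta_i+m/\beta_j}$. The exponent is therefore at least $1$, and by (A2) it exceeds $1$.

In particular, every $\varepsilon_{ij}$ is $o(\Theta)$, and (13) reads
$$|g_{y_i}(0)|\,\mu_i^{\beta_i}=c_0\tau+o(\Theta).$$
Hence $\tau\asymp\Theta$. So every bubble is active, and (ii) follows. ∎

## 6. The index of the concentrating solutions

Let $A=\{y_1,\dots,y_N\}$ be admissible and nonempty, and fix a large $M$. For $\zeta=(t_i,\eta_i)_{i\le N}$ in the box $([1/M,M]\times[-1,1]^n)^N$, define $z_i$ by
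$$\mu_i^{\beta_i}=t_i\tau,\qquad a_i=\tau^{1/\beta_i}\eta_i\quad\text{in the coordinates at }y_i.$$
Let $\zeta_0$ be the point with all $t_i=1$ and $\eta_i=0$. Let $\alpha_i$ be the value of $\alpha(z_i)$ at $\zeta_0$, and put $W(\zeta)=\sum\alpha_iU_{z_i}$. Any sequence $W(\zeta)$ with $\tau\to0$ is a configuration with $\Theta\asymp\tau$ and $\varepsilon_{ij}=o(\tau)$. By (3), $V$ is the tangent space of this family.

After the conformal map that sends $z_i(\zeta_0)$ to $0$, the $i$-th summand converges smoothly, as a function of $(t_i,\eta_i)$, to an embedding. Different summands, and their derivatives, are asymptotically orthogonal. The family therefore has a normal tubular neighbourhood whose radius does not depend on $\tau$. So, for small $\tau$, $(\zeta,v)$ are smooth coordinates on the open set
$$\Omega_A=\{W(\zeta)+v:\ \zeta\text{ in the open box},\ v\perp V,\ \|v\|^2<\tau\}$$
and on its closure.

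**Proposition 6.** *For $M$ large and then $\tau$ small,*
$$\deg(F,\Omega_A,0)=\prod_{y\in A}(-1)^{n+1+\iota(y)}.$$

*Proof.* Define $X(\zeta)\in V$ by
$$\langle X,\partial_{t_i}W\rangle=t_i-1,\qquad\langle X,\partial_{\eta_{ik}}W\rangle=-b_k(y_i)\eta_{ik},$$
and put $F_1(W(\zeta)+v)=\hat v+X(\zeta)$. The map $\mathrm{id}-F_1=W+2\Pi v-X$ is compact, and the only zero of $F_1$ is $W(\zeta_0)$.

The derivative of $F_1$ at that zero preserves $V$ and $V^\perp$. On $V^\perp$ it is a reflection in $N$ directions. On $V$ its determinant has the sign of $\prod_{i,k}(-b_k(y_i))$. Hence $F_1$ has degree $(-1)^N\prod_i(-1)^{n-\iota(y_i)}$, which is the stated value.

It remains to show that the linear homotopy from $F$ to $F_1$ has no zero on $\partial\Omega_A$. Otherwise there is a sequence $\tau\to0$ with boundary points $u$ such that $F(u)=-\lambda F_1(u)$ and $\lambda\ge0$. Then $\langle F(u),\hat v\rangle\le0$, so Proposition 4 gives $\|v\|^2=o(\tau)$. Thus $\zeta$ lies on a face of the box. We may assume that the face is fixed and that $\zeta$ converges. Writing $(t_i,\eta_i)$ for the limit, (7) gives
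$$-\frac{\langle F(u),Z_i\rangle}{\alpha_i\tau}\to Y_i:=t_i^{1/\beta_i}\big(t_i^{1/\beta_i}+|\eta_i|\big)^{\beta_i-1}g_{y_i}\big(t_i^{-1/\beta_i}\eta_i\big)-c_0y_i.$$

By (3), $\langle F(u),\partial_{t_i}W\rangle$ eventually has the sign of $Y_i\cdot y_i$, and $\langle F(u),\partial_{\eta_{ik}}W\rangle$ has the sign of $-Y_i\cdot e_k$, whenever these numbers are nonzero. For large $M$, Lemma 3(b) gives the following signs.

- If $\eta_{ik}=\pm1$, then $-Y_i\cdot e_k$ has the sign of $-b_k(y_i)\eta_{ik}$.
- If $t_i=1/M$, then $Y_i\cdot y_i=O(M^{-1/\beta_i})-c_0<0$.
- If $t_i=M$, then $Y_i\cdot y_i\ge\frac12M|g_{y_i}(0)|-c_0>0$.

On each face, $F(u)$ and $F_1(u)$ thus pair with the corresponding derivative of $W$ with the same strict sign. This contradicts $F(u)=-\lambda F_1(u)$. ∎

## 7. Proof of the Theorem

Take $M$ so large that Proposition 6 applies and all the numbers $c_0/|g_y(0)|$, $y\in\Gamma^-$, lie in $(1/M,M)$. For small $\tau$, the sets $O_R$ and $\Omega_A$ are uniformly bounded in $H$. They have disjoint closures, because their elements concentrate at different sets of points (at none, for $O_R$). Fix $\rho$ larger than their bound and large enough for Lemma 1.

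For small $\tau$, every fixed point of $T_\tau$ with $0<\|u\|\le2^n\rho$ lies in $O_R$ or in some $\Omega_A$. To see this, apply Proposition 5 to a sequence of exceptions. In case (i), $u$ eventually lies in $O_R$. In case (ii), the parameters $\zeta$ converge to an interior point of the box, and the amplitudes differ from those of $W(\zeta)$ by $O(\tau)$. So $\|u-W(\zeta)\|=o(\tau^{1/2})$, and $u$ eventually lies in $\Omega_A$.

By homotopy invariance, the fixed points of $T_\tau$ in $O_R$ have total index $d$ in $C^{2,\gamma}$ for small $\tau$. Their index in $H$ is the same. Indeed, by commutativity, the indices in Banach spaces $\mathcal Y\subset\mathcal Y'$ agree when $T_\tau$ maps $\mathcal Y'$ compactly into $\mathcal Y$. Since $q<p$, elliptic regularity provides a finite chain of such pairs:
$$H\subset L^{p+1}\supset L^{r_1}\supset\dots\supset L^{r_k}\supset C^1\supset C^{2,\gamma}.$$

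Lemma 1, additivity and Proposition 6 now give
$$-1=d+\sum_{A\ne\emptyset\text{ admissible}}\ \prod_{y\in A}(-1)^{n+1+\iota(y)}.$$
This is (2). ∎

## 8. Two complements

Neither of the following is needed for the Theorem.

### Existence without (A1)

**Corollary 7.** *Assume* (K) *and* (A2). *If the sum in* (2) *is nonzero, then* (1) *has a solution.*

*Proof.* Suppose there is no solution. Then any $R$ is allowed, $d=0$, and no background can occur. We used (A1) only to exclude a background, so (2) holds. This is a contradiction. ∎

This is [7, Theorem 1.4] under (A2). The proof does not use the Chen–Lin estimate.

### Resonant orders

Drop (A2) and put $\theta_y=m/\beta(y)$. Call $A\subset\Gamma^-$ *weakly admissible* if $\theta_y+\theta_{y'}\ge1$ for all distinct $y,y'\in A$. For such $A$, for $y\in A$ and for $t\in(0,\infty)^A$, set
$$\Psi_y(t)=|g_y(0)|\,t_y-c_1\sum_{\substack{y'\in A\setminus\{y\}\\ \theta_y+\theta_{y'}=1}}\Big(\frac{K(y)}{K(y')}\Big)^{m/2}\frac{t_y^{\theta_y}\,t_{y'}^{\theta_{y'}}}{|y-y'|^{2m}}.$$

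**Proposition 8.** *In the Theorem, replace* (A2) *by the assumption that $\Psi=(\Psi_y)_{y\in A}$ has no zero for any nonempty weakly admissible $A$. Then* (2) *holds with the sum taken over the empty set and those weakly admissible $A$ for which some $t^*$ satisfies $\Psi_y(t^*)>0$ for all $y\in A$.*

*Proof.* In Proposition 5, the active bubbles now give a weakly admissible set $A$. Their amplitudes tend to $K(y_i)^{-m/2}$, since $\tau\lesssim\mu_i^{\beta_i}$. Dividing (13) by $\alpha_i\Theta$ and using (4), we get
$$\Psi_y\big((\lim\mu_i^{\beta_i}/\Theta)_i\big)=c_0\lim\tau/\Theta\qquad(y\in A).$$
By assumption the right side is nonzero, so every bubble is active. By homogeneity, $t=(\lim\mu_i^{\beta_i}/\tau)_i$ solves $\Psi_y(t)=c_0$ for all $y\in A$. In particular, $A$ is one of the sets counted.

For a counted set, use the box $1/M\le t_y\le Mt_y^*$ in Section 6. If $\lambda=\max_y t_y/t_y^*$ is attained at $y$, then
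$$\Psi_y(t)\ge\lambda\Psi_y(t^*). \tag{14}$$
Every solution of $\Psi=(c_0,\dots,c_0)$ also has $t_y\ge c_0/|g_y(0)|$. So for large $M$ all these solutions are interior to the box.

In Proposition 6, the interactions now add a nonpositive multiple of $y_i$ to $Y_i$, by Lemma 2. This preserves the first two sign conditions. On the face $t_{y_i}=Mt^*_{y_i}$, (14) and the continuity of $g_{y_i}$ give $Y_i\cdot y_i\ge\frac12M\Psi_{y_i}(t^*)-c_0>0$ for large $M$. The rest of the proof is unchanged. ∎

A resonant formula is also stated in [7, Theorem 1.2], and Proposition 8 differs from it. That formula never counts a resonant pair of unequal orders. Here such a pair is counted once $|\sum_kb_k|$ is large enough at both points. Li, Nguyen and Wang [11] found the same kind of dependence on the coefficients in the axisymmetric $\sigma_k$ problem.
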